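\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\drop}{\mathrm{drop}}

\title{Online Interval Coloring on Trees:\\ Tight $\Theta(\log n/\log\log n)$ Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coloring the paths of a tree online is a basic problem in wavelength assignment. A tree on $n$ vertices is given, paths arrive one at a time, and paths that share an edge must receive different colors. In 1997, Bartal and Leonardi gave an $O(\log n)$-competitive algorithm and a deterministic lower bound of $\Omega(\log n/\log\log n)$. For randomized algorithms, the known lower bound was only $\Omega(\log\log n)$.

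We show that the logarithmic upper bound can be beaten, and that the optimal randomized competitive ratio is $\Theta(\log n/\log\log n)$. The optimal deterministic ratio is also $\Theta(\log n/\log\log n)$ when an additive term independent of the request sequence is allowed. An additive term of $O(\log^{1+\epsilon} n)$ suffices, and none is needed if every path joins a vertex to one of its ancestors. We obtain the same ratios for uniform capacities and arbitrary demands.
\end{abstract}

\section{Introduction}

In this paper, we study the \textsc{Online Interval Coloring} problem on trees, also known as online path coloring. It is the online version of \textsc{Round-UFP} with unit capacities and unit demands. On a path, its competitive ratio has been known exactly since 1981. On trees, a gap has remained since the problem was first analyzed, and the thesis of Pal~\cite[Chapter 6]{Pal} lists this gap as a long-standing open problem.

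\subsection{Problem definition and motivation}

\noindent\textsc{Online Interval Coloring on Trees}\\
\textsf{Input:} A tree $T$ on $n$ vertices, known in advance, and a sequence of \emph{requests}, each a path of $T$.\\
\textsf{Output:} A color for each request, fixed on its arrival. Requests that share an edge \emph{conflict} and must get different colors.\\
\textsf{Objective:} Minimizing the number of colors.
\medskip

In an optical network, the requests are connections and the colors are wavelengths. The \emph{congestion} $r$ is the largest number of requests through one edge. The offline optimum satisfies $\opt\ge r$. Our algorithms are not told $r$.

An online algorithm is \emph{strictly $c$-competitive} if the number $\alg$ of colors it uses is at most $c\cdot\opt$ on every sequence. It is \emph{asymptotically $c$-competitive} if $\alg\le c\cdot\opt+A$, where $A$ may depend on the tree but not on the sequence. The first notion is the one in~\cite{Pal}, and the second is the textbook one~\cite{BE}. For a randomized algorithm, we replace $\alg$ by its expectation and assume that the sequence does not depend on the random choices (an oblivious adversary).

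\subsection{Related work}

When $T$ is a path, Kierstead and Trotter~\cite{KT} gave an algorithm with $3r-2$ colors and proved it optimal. Adamy and Erlebach~\cite{AE} introduced demands, for which the ratio $10$ was obtained in~\cite{Nar,AFLN}. Paths with arbitrary capacities were treated by Epstein et al.~\cite{EEL} and by Pal~\cite{Pal}.

For trees, Bartal and Leonardi~\cite{BL} gave an $O(\log n)$-competitive algorithm and proved a lower bound of $\Omega(\log n/\log\log n)$ for deterministic algorithms. Leonardi and Vitaletti~\cite{LV} proved a lower bound of $\Omega(\log\log n)$ for randomized algorithms and asked whether randomization helps. We know of no later improvement of any of these three bounds.

The conflict graph of the requests is $O(r)$-inductive, and first-fit colors such graphs with a logarithmic loss~\cite{Irani}. Albers and Schraink~\cite{AS} showed that when only a graph is revealed, a loss logarithmic in its size is unavoidable, even for forests and even with randomization. Our algorithms depend heavily on knowing $T$.

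\subsection{Our contributions}

Root $T$ arbitrarily, and call a request \emph{vertical} if one of its ends is an ancestor of the other. Our results are the following.

\begin{itemize}
\item We give a randomized algorithm that is strictly $O(\log n/\log\log n)$-competitive (Theorem~\ref{thm:rand}).
\item We give a deterministic algorithm that uses
\[
O\left(\frac{r\log n}{\log\log n}+\frac{r\log n}{\log(r+1)}\right)
\]
colors. It is asymptotically $O(\log n/\log\log n)$-competitive, with additive term $O(\log^{1+\epsilon}n)$ for any fixed $\epsilon>0$ (Theorem~\ref{thm:det}).
\item For vertical requests, we give a deterministic algorithm that is strictly $O(\log n/\log\log n)$-competitive (Theorem~\ref{thm:vert}).
\item We extend the randomized and the asymptotic deterministic ratio to uniform capacities and arbitrary demands (Theorem~\ref{thm:dem}).
\item We show that all these ratios are optimal up to a constant factor. Every randomized algorithm has asymptotic ratio $\Omega(\log n/\log\log n)$, even for vertical requests in trees of maximum degree three (Theorem~\ref{thm:lb}).
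\end{itemize}

One version of the question remains open: the \emph{strict} ratio of \emph{deterministic} algorithms for general requests. Theorem~\ref{thm:det} settles it except on sequences with $\opt\le(\log n)^{o(1)}$.

The main idea is to reserve colors in advance. We cut $T$ into blocks, and the whole subtree below each exit of a block gives up a few colors. A request that enters the subtree with one of these colors cannot clash with a request lying inside it. Different exits give up different colors, so a block has many colors to work with while each root-to-leaf path loses only a few.

A general request may leave its block through two exits, and then needs a color reserved at both. We therefore arrange the colors in a grid and let each exit reserve a row and a column. This works when few requests meet any one heavy path. The remaining requests descend into much smaller subtrees and can be colored directly.

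Several ingredients are standard. The decomposition by subtree size is that of Harel and Tarjan~\cite{HT}. Row-and-column sets are the grid quorums of Maekawa~\cite{Mae}. Our potential functions are pessimistic estimators~\cite{Rag}, used online as in~\cite{AAABN}. Like the lower bound of~\cite{BL}, ours grows lightly loaded paths that meet many colors. The new step there is a random stopping rule, which lets the adversary do so without seeing the colors.

\subsection{Organization of the paper}

Section~\ref{sec:pre} sets up the decomposition and the reservation lemma. Section~\ref{sec:vert} treats vertical requests, Section~\ref{sec:main} general requests, and Section~\ref{sec:dem} demands. The lower bound is in Section~\ref{sec:lb}, and open problems are in Section~\ref{sec:con}.

\section{Preliminaries}\label{sec:pre}

We write $\log$ for the logarithm to base $2$ and $[m]$ for $\{1,\dots,m\}$. We assume $n\ge4$ and put $D=\lfloor\log n\rfloor+1$.

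\subsection{Spines}

\begin{definition}
The \emph{level} of a vertex $v$ is $\lfloor\log|T_v|\rfloor$, where $|T_v|$ is the number of vertices in the subtree of $v$. A \emph{spine} is a maximal connected set of vertices of equal level.
\end{definition}

Levels lie in $\{0,\dots,D-1\}$. A vertex has at most one child of its own level, so each spine is a vertical path. The spines form a rooted tree in which levels strictly decrease downwards. The \emph{entry edge} of a non-root spine joins its highest vertex to the parent of that vertex.

The \emph{top} of a request $R$ is its highest vertex, and its \emph{home} is the spine containing the top. Its two \emph{legs} run from the top to its two ends, and a leg may be a single vertex. We fix an order of the two legs. A request \emph{visits} a set of vertices if it contains one of them.

\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item[(a)] Let $X$ be a spine of level $l$ and let $j\ge0$. Fewer than $2^{j+1}$ children of $X$ have level at least $l-j$. Among $X$ and all its descendants, fewer than $2^{j+2}$ spines have level at least $l-j$.
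\item[(b)] A leg visits at most one spine of each level. A request contains the entry edge of every spine it visits other than its home.
\item[(c)] If two requests conflict, one of them contains the top of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
The subtree of the highest vertex of $X$ has fewer than $2^{l+1}$ vertices. The corresponding subtree of a spine of level $l-i$ has at least $2^{l-i}$. These subtrees are disjoint for different children of $X$, and also for different spines of one level. This gives the first bound in (a), and summing over $i=0,\dots,j$ gives the second. Part (b) holds because legs run downwards. For (c), both tops are ancestors of a common vertex, so the request with the higher top contains the other top.
\end{proof}

We use the following result.

\begin{theorem}[Kierstead and Trotter~\cite{KT}]\label{thm:kt}
There is a deterministic online algorithm that properly colors any sequence of intervals with clique number $\omega$ using colors from $[3\omega-2]$. It need not know $\omega$.
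\end{theorem}

\begin{lemma}\label{lem:spine}
A sequence of requests that all visit a given spine $Y$ can be colored online, deterministically, with colors from $[8r]$.
\end{lemma}

\begin{proof}
First consider the requests that contain an edge of $Y$ or its entry edge. Each meets $Y$ in an interval of vertices. If it contains $v\in Y$, then it contains the parent edge of $v$ or the edge of $Y$ just below $v$. So these intervals have clique number at most $2r$. Two requests that share an edge both contain a vertex of $Y$ nearest to that edge. Hence it suffices to color the intervals, and Theorem~\ref{thm:kt} does so with at most $6r$ colors.

Every other request meets $Y$ only in its top. Two such requests conflict only if they share the first edge of a leg, so first-fit uses at most $2r$ colors. We use the multiples of $4$ for this group and the other positive integers for the first group.
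\end{proof}

\subsection{Blocks and reserved colors}

\begin{definition}
Fix an integer $L\ge1$. The \emph{tier} of a vertex of level $l$ is $\lfloor l/L\rfloor$. A \emph{block} is a maximal connected set of vertices of equal tier. The \emph{home block} of a request is the block containing its top.
\end{definition}

By Lemma~\ref{lem:facts}(a), a block is a union of fewer than $2^{L+1}$ spines. The blocks form a rooted tree. For a non-root block $B'$, let $\drop(B')\ge1$ be the tier of its parent minus its own tier. The drops along a downward chain of blocks sum to at most $D/L$.

The next lemma lets us color each block separately.

\begin{lemma}[Reservation lemma]\label{lem:res}
Let $\Gamma$ be a finite set of \emph{local colors}. Suppose that, before any request arrives, each non-root block $B'$ is given a set $\Res(B')\subseteq\Gamma$ of size at most $q\cdot\drop(B')$. Suppose that an online algorithm gives each request $R$ a local color $\gamma(R)$ such that:
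\begin{enumerate}
\item[(L1)] $\gamma(R)\in\Res(B')$ whenever $R$ visits a child $B'$ of its home block;
\item[(L2)] conflicting requests with the same home block have different local colors.
\end{enumerate}
Then the requests can be colored online with at most $|\Gamma|+qD/L$ colors.
\end{lemma}

\begin{proof}
Let $K=|\Gamma|+\lfloor qD/L\rfloor$. Going from the root downwards, we give each block $B$ a forbidden set $F(B)\subseteq[K]$ and an injection $\phi_B:\Gamma\to[K]\setminus F(B)$. The forbidden set of the root block is empty. For a child $B'$ of $B$, put
\[
F(B')=F(B)\cup\phi_B(\Res(B')).
\]
Every forbidden set has size at most $qD/L$, so the injections exist. A request $R$ with home block $B$ gets the color $\phi_B(\gamma(R))$.

Let $R$ and $R'$ conflict. If they have the same home block, their colors differ by (L2). Otherwise, by Lemma~\ref{lem:facts}(c), we may assume that $R$ contains the top of $R'$. Then $R$ visits a child $B'$ of its home block such that the home block $B''$ of $R'$ is $B'$ or a descendant of $B'$. By (L1), the color of $R$ lies in $F(B')\subseteq F(B'')$. The color of $R'$ lies outside $F(B'')$.
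\end{proof}

\section{An Algorithm for Vertical Requests}\label{sec:vert}

We begin with the special case in which a request leaves its home block at most once. Here one reserved color per block is enough.

\begin{theorem}\label{thm:vert}
There is a deterministic online algorithm that colors vertical requests with $O(r\log n/\log\log n)$ colors.
\end{theorem}

\begin{proof}
Let $L=\lceil\frac12\log D\rceil$ and $\Gamma=[2^{L+1}]$. Number the spines of each block by distinct elements of $\Gamma$. Let $\Res(B')$ consist of the number of the spine from which $B'$ hangs.

For a request $R$, let $Y(R)$ be the lowest spine that it visits in its home block. For each spine $Y$, run Lemma~\ref{lem:spine} on the requests with $Y(R)=Y$, and call the result the \emph{class} of $R$. There are at most $8r$ classes, and each gets its own palette.

Within a class, let $\gamma(R)$ be the number of $Y(R)$. If $R$ visits a child of its home block, that child hangs from $Y(R)$, so (L1) holds. Two requests with the same class, home block and local color have the same $Y(R)$, so they do not conflict. This is (L2). By Lemma~\ref{lem:res} with $q=1$, we use at most $8r(2^{L+1}+D/L)=O(rD/\log D)$ colors.
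\end{proof}

\section{Our Algorithm for General Requests}\label{sec:main}

We divide the requests into two kinds, which get disjoint palettes. Fix an integer $h\ge1$.

\begin{definition}
A non-root spine is \emph{steep} if its level is more than $h$ below that of its parent. A request is \emph{gentle} if it visits a child of its home that is not steep. Otherwise the request is \emph{steep}.
\end{definition}

\subsection{Steep requests}

\begin{lemma}\label{lem:steep}
The steep requests can be colored online, deterministically, with at most $8r(D/h+1)$ colors.
\end{lemma}

\begin{proof}
The \emph{rank} of a spine is the number of steep spines among itself and its ancestors. It is at most $D/h$. We keep one palette per rank. For each spine $X$, we color the steep requests with home $X$ by Lemma~\ref{lem:spine}, using the palette of the rank of $X$.

Suppose that steep requests $R,R'$ with different homes $X,X'$ conflict, and that $R$ contains the top of $R'$. On its way to $X'$, the request $R$ visits a child of $X$, and this child is steep. So $X'$ has a larger rank than $X$, and the two requests use different palettes.
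\end{proof}

\subsection{Gentle requests}\label{sec:gentle}

Call a sequence of requests \emph{$\kappa$-sparse} if every spine is visited by at most $\kappa$ of them. This is the only property of gentle requests that we need.

\begin{lemma}\label{lem:sparse}
The gentle requests form a $2^{h+2}r$-sparse sequence.
\end{lemma}

\begin{proof}
A gentle request visiting $X$ contains the entry edge of $X$ or that of a non-steep child of $X$. By Lemma~\ref{lem:facts}(a), there are at most $2^{h+2}$ such edges.
\end{proof}

We now describe a scheme for $\kappa$-sparse sequences, which does not need to know $\kappa$. It has positive integer parameters $b\ge2$, $w$ and $t$. We put
\[
s=b^3,\qquad L=b^4,\qquad \Gamma=[t]\times[s]\times[s].
\]
Thus the local colors form $t$ grids of side $s$.

\paragraph{Labels.}
A child $B'$ of a block $B$ is \emph{near} if $\drop(B')<s$, and \emph{far} otherwise. Let $\Lambda(B)$ consist of the spines of $B$ and the highest spine of each near child. These spines lie in $s$ consecutive tiers, so Lemma~\ref{lem:facts}(a) gives
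\begin{equation}\label{eq:lambda}
|\Lambda(B)|<2^{sL+1}.
\end{equation}
Let $R$ have home block $B$. If a leg of $R$ visits a near child of $B$, its \emph{label} is the highest spine of that child. Otherwise its label is the home of $R$. The \emph{keys} of $R$ are its home and its two labels. They lie in $\Lambda(B)$, and $R$ visits all of them.

\paragraph{Lanes.}
We split the sequence online into \emph{lanes}, each with its own palette. A request joins the first lane in which each of its keys is a key of fewer than $w$ earlier requests. By sparsity, one key excludes at most $\kappa/w$ lanes. So there are at most $3\kappa/w+1$ lanes, and within a lane each spine is a key of at most $w$ requests.

\paragraph{Words and lists.}
For each lane, each block $B$ chooses in advance two \emph{words} $\alpha_Y,\beta_Y:[t]\to[s]$ for every $Y\in\Lambda(B)$. For a far child $B'$ of $B$, we put $\Res(B')=\Gamma$. For a near child $B'$ with highest spine $Y$, we put
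\[
\Res(B')=\{(i,x,y)\in\Gamma:\ x=\alpha_Y(i)\ \text{or}\ y=\beta_Y(i)\}.
\]
In both cases $|\Res(B')|\le2ts\cdot\drop(B')$. A request $R$ with home block $B$ and labels $Y_1,Y_2$ will take its local color from
\[
\List(R)=\{(i,\alpha_{Y_1}(i),\beta_{Y_2}(i)):\ i\in[t]\}.
\]
Every such choice satisfies (L1). If (L2) also holds in every lane, then by Lemma~\ref{lem:res} the total number of colors is at most
\begin{equation}\label{eq:count}
\left(\frac{3\kappa}{w}+1\right)\left(ts^2+\frac{2tsD}{L}\right)
=\left(\frac{3\kappa}{w}+1\right)t\left(b^6+\frac{2D}{b}\right).
\end{equation}

It remains to ensure (L2). Call two paths \emph{related} if they have the same home block and one visits the home of the other. By Lemma~\ref{lem:facts}(c), it suffices to give different local colors to related requests of a lane.

\begin{lemma}\label{lem:related}
Any path $Q$ of $T$ is related to at most $3Lw$ requests of a lane.
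\end{lemma}

\begin{proof}
Let $B$ be the home block of $Q$. The home of a related request is a spine of $B$ that either is visited by $Q$ or is an ancestor of the home of $Q$. There are at most $2L$ spines of the first kind and $L$ of the second. Each is the home of at most $w$ requests of the lane.
\end{proof}

\subsection{A randomized algorithm for sparse sequences}

\begin{lemma}\label{lem:rand}
There is a randomized online algorithm that colors any $\kappa$-sparse sequence with $O(\kappa D^{6/7}+D/\log D)$ colors, both in expectation and with probability at least $1-1/n$.
\end{lemma}

\begin{proof}
Take $w=t=1$ and $b=\lceil D^{1/7}\rceil$. Choose all words, for all lanes and blocks, independently and uniformly. Each list now has one element, the \emph{cell} of the request. We \emph{reject} a request if an earlier related request of its lane has the same cell. Otherwise its cell is its local color. Rejected requests are colored on arrival by first-fit, from one extra palette. The coloring is always proper. By \eqref{eq:count}, the requests that are not rejected use $O(\kappa D^{6/7})$ colors.

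The division into lanes does not depend on the words. As $w=1$, distinct requests of a lane have no common label. Hence the cells of all the requests are independent, and each is uniform over $s^2$ values. By Lemma~\ref{lem:related}, given the cells of all earlier requests, a request is rejected with probability at most $3L/s^2=3/b^2$.

Fix a path $Q$ of $T$. It visits at most $2D$ spines, so at most $2D\kappa$ requests share an edge with it. Let $Z_Q$ be the number of these that are rejected. Revealing the cells in order of arrival gives
\[
\E\left[b^{Z_Q}\right]\le\left(1+b\cdot\frac3{b^2}\right)^{2D\kappa}\le e^{6D\kappa/b}.
\]
Let $Z=\max_Q Z_Q$. There are at most $n^2$ paths, so $\E[b^Z]\le n^2e^{6D\kappa/b}$. By Jensen's inequality,
\[
\E[Z]\le\frac{2\ln n+6D\kappa/b}{\ln b}=O\left(\frac{D}{\log D}+\kappa D^{6/7}\right).
\]
By Markov's inequality applied to $b^Z$, the same bound with $3\ln n$ in place of $2\ln n$ holds for $Z$ with probability at least $1-1/n$. First-fit uses at most $Z+1$ colors.
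\end{proof}

\subsection{A deterministic algorithm for sparse sequences}

An adversary who knows the words can make cells collide. We therefore use longer lists, and choose from them so that no possible future request runs out of choices. In this subsection $b\ge2$ is arbitrary, and
\[
w=s^3L=b^{13},\qquad t=28w.
\]

\begin{lemma}\label{lem:words}
For every block $B$, there are words with the following property. If two paths with home block $B$ have different first labels and different second labels, their lists share at most $3t/s^2$ elements.
\end{lemma}

\begin{proof}
Choose the words independently and uniformly. For $Y_1\ne Y_1'$ and $Y_2\ne Y_2'$ in $\Lambda(B)$, let $N$ count the indices $i$ with $\alpha_{Y_1}(i)=\alpha_{Y_1'}(i)$ and $\beta_{Y_2}(i)=\beta_{Y_2'}(i)$. Then $\E[2^N]=(1+s^{-2})^t\le e^{t/s^2}$. By \eqref{eq:lambda}, there are at most $2^{4sL+4}\le2^{t/s^2}$ such quadruples. So for some choice of words, the sum of $2^N$ over all quadruples is at most $(2e)^{t/s^2}<2^{3t/s^2}$. For this choice, every $N$ is at most $3t/s^2$.
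\end{proof}

\begin{lemma}\label{lem:det}
For every integer $b\ge2$, there is a deterministic online algorithm that colors any $\kappa$-sparse sequence with at most $28(3\kappa+b^{13})(b^6+2D/b)$ colors.
\end{lemma}

\begin{proof}
Use the words of Lemma~\ref{lem:words}. The stated number is \eqref{eq:count}, so we only need to ensure (L2). Fix a lane and a block $B$, and consider only the requests of this lane with home block $B$.

The \emph{type} of a path with home block $B$ consists of its home, its two labels, and the lowest spine of $B$ on each of its legs. The type determines the list of the path and the spines of $B$ that it visits. So it also determines which requests are related to the path. We consider the types of all such paths, whether requested or not. By \eqref{eq:lambda} and $s\ge8$, their number is at most $2^{5sL+5}\le2^w$.

For a request $R$ and a type $\tau$, put
\[
x(R,\tau)=\frac{2\,|\List(R)\cap\List(\tau)|}{t}.
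\]
At any moment, let $u(\tau)$ be the number of colored requests that are related to $\tau$ and have their local color in $\List(\tau)$. Let $M(\tau)$ be the product of $1+x(R,\tau)$ over all colored requests $R$ related to $\tau$.

We first bound $M(\tau)$. At most $2w$ requests have the same first label or the same second label as $\tau$, and for these $x(R,\tau)\le2$. For all others, $x(R,\tau)\le6/s^2$ by Lemma~\ref{lem:words}. By Lemma~\ref{lem:related},
\[
\ln M(\tau)\le4w+3Lw\cdot\frac6{s^2}=4w+\frac{18w}{b^2}\le9w,
\]
and so $M(\tau)\le2^{13w}$ at all times.

The algorithm maintains the invariant
\[
\Phi=\sum_\tau\frac{2^{u(\tau)}}{M(\tau)}\le2^w,
\]
which holds at the start. The invariant implies $u(\tau)\le14w=t/2$ for every type $\tau$. So when a request $R$ arrives, at least $t/2$ elements of $\List(R)$ are \emph{free}, that is, not used by a related request. We give $R$ the free element that minimizes the new value of $\Phi$.

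To see that $\Phi$ does not increase, suppose that $R$ took a uniformly random free element. The terms of types unrelated to $R$ do not change. For a related type $\tau$, the element lies in $\List(\tau)$ with probability at most $x(R,\tau)$. So $2^{u(\tau)}$ grows in expectation by a factor of at most $1+x(R,\tau)$, while $M(\tau)$ grows by exactly this factor. Hence some free element does not increase $\Phi$. Every request thus gets a free element, and (L2) holds.
\end{proof}

\subsection{The overall algorithms}

Combining the lemmas for steep and gentle requests gives our main upper bounds.

\begin{theorem}\label{thm:rand}
There is a randomized online algorithm that uses $O(r\log n/\log\log n)$ colors, both in expectation and with probability at least $1-1/n$. In particular, it is strictly $O(\log n/\log\log n)$-competitive.
\end{theorem}

\begin{proof}
Take $h=\lceil\frac18\log D\rceil$. By Lemma~\ref{lem:steep}, the steep requests use $O(rD/\log D)$ colors. By Lemma~\ref{lem:sparse}, the gentle requests are $O(rD^{1/8})$-sparse. By Lemma~\ref{lem:rand}, they use $O(rD^{55/56}+D/\log D)=O(rD/\log D)$ colors.
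\end{proof}

\begin{theorem}\label{thm:det}
There is a deterministic online algorithm that uses
\[
O\left(\frac{r\log n}{\log\log n}+\frac{r\log n}{\log(r+1)}\right)
\]
colors. In particular, for every $\epsilon\in(0,1]$ it satisfies
\[
\alg\le O\left(\frac{\log n}{\epsilon\log\log n}\right)\cdot\opt+O(\log^{1+\epsilon}n).
\]
\end{theorem}

\begin{proof}
A request belongs to \emph{phase} $j$ if $j\ge1$ is the least integer such that the congestion, just after its arrival, is at most $2^j$. Each phase is colored separately with fresh colors.

In phase $j$, let $\mu=\min\{2^j,D\}$, $h=\lceil\frac1{26}\log\mu\rceil$ and $b=4^h$. Then $b^{13}=O(\mu)$, which gives both $b^{13}=O(2^j)$ and $b^6=O(D/b)$. The gentle requests of the phase are $2^{h+j+2}$-sparse. By Lemma~\ref{lem:det}, they use $O(2^{h+j}D/b)=O(2^jD/2^h)$ colors. The steep requests use $O(2^jD/h)$ colors. So the phase uses
\[
O\left(\frac{2^jD}{\log\mu}\right)=O\left(\frac{2^jD}{\log D}+\frac{2^jD}{j}\right)
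\]
colors. The last phase is $J=\max\{1,\lceil\log r\rceil\}$, and $\sum_{j\le J}2^j/j=O(2^J/J)$. This proves the first bound.

For the second, note that the term $r\log n/\log(r+1)$ is at most $r\log n/(\epsilon\log\log n)$ if $r\ge\log^\epsilon n$, and at most $\log^{1+\epsilon}n$ otherwise.
\end{proof}

Both theorems compare with the congestion, so they carry over to two other standard optical networks. In a bidirected tree, ignoring directions at most doubles the congestion. In a tree of rings, we delete one edge of each ring and route in the remaining tree, as in~\cite{RU}. Each remaining edge forms a two-edge cut with a deleted edge, so the congestion is at most $2\cdot\opt$.

\subsection{Running time}

The parameters $s,L,w,t$ are polylogarithmic in $n$. A block has at most $n$ labels and at most $n^2$ types. The words of Lemma~\ref{lem:words} can be found one letter at a time, by the method of conditional expectations applied to a sum of at most $n^4$ terms. The potential $\Phi$ is a rational number with polynomially many bits. Hence the algorithms of Theorems~\ref{thm:vert}, \ref{thm:rand} and~\ref{thm:det} run in time polynomial in $n$ and the number of requests.

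\section{Uniform Capacities and Arbitrary Demands}\label{sec:dem}

Now every edge has capacity $1$ and every request has a demand in $(0,1]$. In each color, the total demand through an edge must be at most $1$. In this section, $r$ is the largest total demand through an edge, rounded up, so again $\opt\ge r$.

We use a result of Narayanaswamy~\cite{Nar} (see also~\cite{AFLN} and~\cite[Chapter 4]{Pal}): on a path with unit capacities, requests of demand at most $\frac14$ can be colored online, deterministically, with $4r$ colors.

Let $h=\lceil\frac1{24}\log D\rceil$ and $a=2^h$, and define steep and gentle requests as before. By the proof of Lemma~\ref{lem:sparse}, the gentle requests visiting a spine have total demand at most $4ar$. A gentle request is \emph{small} if its demand is at most $a^{-2}$, and \emph{large} otherwise.

\begin{lemma}\label{lem:demsteep}
The steep requests can be colored online, deterministically, with $O(rD/h)$ colors.
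\end{lemma}

\begin{proof}
Fewer than $4r$ requests of demand above $\frac14$ use any edge, so Lemma~\ref{lem:steep} handles them as unit requests.

For the other requests, we redo Lemma~\ref{lem:spine} with $O(r)$ colors. In the first group of that proof, regard each vertex of $Y$ as a unit-capacity edge of an auxiliary path. Its load is at most $2r$, so Narayanaswamy's algorithm uses at most $8r$ colors. The coloring is feasible in $T$, because all requests through one edge share a vertex of $Y$. In the second group, it suffices to respect the capacities of the first edges of the legs. A color is unavailable only if it has load above $\frac34$ on one of two edges, so first-fit uses at most $8r/3+1$ colors. The proof of Lemma~\ref{lem:steep} now applies unchanged.
\end{proof}

\begin{lemma}\label{lem:demsmall}
The small requests can be colored online, deterministically, with $O(rD/a)$ colors.
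\end{lemma}

\begin{proof}
Using phases as in Theorem~\ref{thm:det}, we may assume that $r$ is known. Form blocks with $L=a^2\ge4$. Each tier gets its own palette of $m=2048ar$ colors, for the requests with their top in that tier. This makes at most $m(D/L+1)=O(rD/a)$ colors. Requests of one tier that contain a given edge have the same home block and visit a common spine of it. So it suffices to treat one block $B$, and to keep the demand visiting each spine of $B$ at most $1$ in each color.

Let $x(Y,i)$ be the demand of the requests with home block $B$ and color $i$ that visit the spine $Y\subseteq B$. Let $x(Y)=\sum_ix(Y,i)\le4ar$. Call color $i$ \emph{open} if $x(Y,i)\le\frac12$ for all $Y$. A small request fits in any open color. We choose the open color that minimizes the new value of
\[
\Psi=\sum_{Y}\sum_{i=1}^m256^{Lx(Y,i)}\,e^{-512Lx(Y)/m}.
\]
Initially $\Psi\le m2^{L+1}$. A color that is not open contributes at least $16^Le^{-L}\ge2^{L+2}$. So while $\Psi\le m2^{L+1}$, at least $m/2$ colors are open.

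For a demand $d\le1/L$, convexity gives $256^{Ld}\le1+256Ld$. For each visited spine $Y$, a random open color therefore multiplies $\sum_i256^{Lx(Y,i)}$ by at most $1+512Ld/m$ in expectation. The exponential factor of $Y$ is multiplied by $e^{-512Ld/m}$. Hence our choice does not increase $\Psi$, and an open color always exists.
\end{proof}

\begin{theorem}\label{thm:dem}
For uniform capacities and arbitrary demands, there is a randomized online algorithm that uses $O(r\log n/\log\log n)$ colors in expectation. There is also a deterministic one that uses $O(r\log n/\log\log n+\log^3n)$ colors.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:demsteep} and~\ref{lem:demsmall} use $O(rD/\log D)$ colors. The large requests form a $\kappa$-sparse sequence with $\kappa=4a^3r=O(rD^{1/8})$, and we color them as unit requests. Lemma~\ref{lem:rand} uses $O(rD^{55/56}+D/\log D)$ colors in expectation. Lemma~\ref{lem:det} with $b=\lceil D^{1/7}\rceil$ uses $O(rD^{55/56}+D^{19/7})$ colors.
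\end{proof}

\section{A Matching Lower Bound}\label{sec:lb}

We return to unit demands. Fix integers $k,g\ge1$ and put $m=4k$.

\paragraph{The tree.}
Let $T_0$ be a single vertex. To build $T_i$, take a path $v_0,v_1,\dots,v_m$ with root $v_0$, and for each $l\in[m]$ join $v_l$ to the root of a new copy of $T_{i-1}$. The tree $T_k$ has maximum degree three and at most $(2m+1)^k=(8k+1)^k$ vertices.

\paragraph{The requests.}
We process the copies of $T_1$ in $T_k$ one by one, then the copies of $T_2$, and so on. Each processed copy has a \emph{marked leaf}, and its \emph{trail} is the path from that leaf to its root. In a copy of $T_0$, the only vertex is marked.

Let $H$ be a copy of $T_i$, with path $v_0,\dots,v_m$ and subcopies $H_1,\dots,H_m$. Let $Q_l$ be the path from the marked leaf of $H_l$ up to $v_{l-1}$. To process $H$, choose $j\in[m]$ uniformly at random. Present $g$ copies of each of $Q_1,\dots,Q_{j-1}$, in this order. The marked leaf of $H$ is that of $H_j$.

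\begin{lemma}\label{lem:opt}
Every sequence produced in this way has $\opt\le2g$.
\end{lemma}

\begin{proof}
We claim that just after $H$ is processed, the edges of its trail carry at most $g$ requests each, and its other edges at most $2g$. This follows by induction. The paths $Q_l$ are edge-disjoint, and $Q_l$ meets the subcopies only in the trail of $H_l$. The trail of $H$ meets the subcopies only in the trail of $H_j$, which receives no new request. So the final congestion is at most $2g$.

All requests are vertical. Color them greedily in order of increasing depth of the top. Every previously colored request that conflicts with the current one contains its highest edge, so $2g$ colors suffice.
\end{proof}

\begin{lemma}\label{lem:alg}
Every deterministic online algorithm has $\E[\alg]\ge3gk/8$ on this random sequence.
\end{lemma}

\begin{proof}
For a processed copy $H$, let $S(H)$ be the set of colors of the requests that lie in $H$ and share an edge with its trail.

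Fix a copy $H$, and condition on all random choices made before it is processed. Imagine presenting $g$ copies of all of $Q_1,\dots,Q_m$ next. Let $C_l$ be the set of $g$ colors that the copies of $Q_l$ would receive, and let $U_l=C_1\cup\dots\cup C_{l-1}$. These sets do not depend on $j$. As the algorithm is online, the colors actually used while $H$ is processed are exactly $U_j$.

For $l<j$, the trail of $H$ shares the edge $v_{l-1}v_l$ with $Q_l$. So $S(H)\supseteq S(H_j)\cup U_j$. The path $Q_j$ contains the trail of $H_j$, so $C_j$ is disjoint from $S(H_j)$. Therefore
\[
|S(H)|-|S(H_j)|\ \ge\ |U_j\cap C_j|\ =\ g-\bigl(|U_{j+1}|-|U_j|\bigr).
\]
The average of the right side over $j$ telescopes to $g-|U_{m+1}|/m$.

For each of the $m/4$ largest values of $j$, we have $\alg\ge|U_j|\ge|U_{m+1}|-gm/4$. Writing $\E'$ for the conditional expectation, we get $|U_{m+1}|\le gm/4+4\,\E'[\alg]$. Since $m=4k$,
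\[
\E'\bigl[|S(H)|\bigr]\ \ge\ \frac1m\sum_{l=1}^m|S(H_l)|+\frac{3g}4-\frac{\E'[\alg]}k.
\]

Let $\sigma_i$ be the average of $\E[|S(H)|]$ over the copies $H$ of $T_i$. Removing the conditioning and averaging gives $\sigma_i\ge\sigma_{i-1}+3g/4-\E[\alg]/k$. As $\sigma_0=0$, we conclude that $\E[\alg]\ge\sigma_k\ge3gk/4-\E[\alg]$.
\end{proof}

\begin{theorem}\label{thm:lb}
Every randomized online algorithm has asymptotic competitive ratio at least $(\frac3{16}-o(1))\log n/\log\log n$, even for vertical requests in trees of maximum degree three.
\end{theorem}

\begin{proof}
Let $k$ be the largest integer with $(8k+1)^k\le n$, so that $k=(1-o(1))\log n/\log\log n$. Extend $T_k$ to $n$ vertices by a path above its root. A randomized algorithm is a distribution over deterministic ones. By Lemmas~\ref{lem:opt} and~\ref{lem:alg}, for every $g$ there is thus a fixed sequence with $\opt\le2g$ and $\E[\alg]\ge3gk/8$. The tree does not depend on $g$. Letting $g\to\infty$ shows that the ratio is at least $3k/16$, whatever the additive term.
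\end{proof}

\section{Conclusion and Open Problems}\label{sec:con}

We determined the competitive ratio of \textsc{Online Interval Coloring} on trees, up to a constant factor, for randomized algorithms in both the strict and the asymptotic sense, and for deterministic algorithms in the asymptotic sense. In each case it is $\Theta(\log n/\log\log n)$. In particular, randomization improves the asymptotic ratio by at most a constant factor. Two questions remain.

\begin{itemize}
\item What is the strict deterministic ratio for general requests of bounded congestion? It lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$. By Theorems~\ref{thm:vert}, \ref{thm:rand} and~\ref{thm:det}, a stronger lower bound would need non-vertical requests, an adaptive adversary, and congestion $(\log n)^{o(1)}$.
\item Does Theorem~\ref{thm:dem} extend to arbitrary capacities under the no-bottleneck assumption, that is, when no demand exceeds the smallest capacity?
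\end{itemize}

\end{document}
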